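\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem,mathtools,amssymb,bm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\Sn{\mathbb{S}^{n-1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand\upe{\textup{e}}
\newcommand\ini{\textup{ini}}
\newcommand\FG{\textup{FG}}
\newcommand{\vect}[1]{\bm{\mathbf{#1}}}
\newcommand\veL{\vect{L}}
\newcommand\veC{\vect{C}}
\newcommand\veM{\vect{M}}
\newcommand\veU{\vect{U}}
\newcommand\veu{\vect{u}}
\newcommand\vew{\vect{w}}
\newcommand\vez{\vect{0}}
\newcommand\veo{\vect{1}}
\newcommand\vphi{\bm{\phi}}
\newcommand\vpsi{\bm{\psi}}
\newcommand\sub{\underline{\veu}}
\newcommand\caP{\mathcal{P}}
\newcommand\caC{\mathcal{C}}
\newcommand\cbQ{\bm{\mathcal{Q}}}
\newcommand\cbR{\bm{\mathcal{R}}}

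\title[A short proof of the Freidlin--G\"artner formula for KPP systems]{A short proof of the Freidlin--G\"artner formula for non-cooperative Fisher--KPP systems in space-time periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Girardin showed that, for non-cooperative Fisher--KPP systems with space-time periodic coefficients, compactly supported populations spread at the Freidlin--G\"artner speed whenever the maximal generalized principal eigenvalue is negative. We give an elementary proof of this theorem under the same assumptions. The main step is an explicit, classical, compactly supported sub-solution that travels at any prescribed subcritical velocity. It is obtained by gluing finitely many periodic principal eigenfunctions with a partition of unity. Besides the existence of these eigenfunctions, only the scalar strong maximum principle and interior parabolic estimates are used. The hair-trigger effect is the case of zero velocity.
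\end{abstract}

\maketitle

\section{Introduction}

We consider the reaction--diffusion system
\begin{equation}\label{KPP}\tag{KPP}
\diag(\caP_i)\veu=\veL\veu-(\veC\veu)\circ\veu\quad\text{in }(0,+\infty)\times\R^n .
\end{equation}
The unknown $\veu$ takes values in $\R^N$, the integers $n,N\geq1$ are arbitrary, $\circ$ is the componentwise product, $\veL=(l_{i,j})$ and $\veC=(c_{i,j})$ are $N\times N$ matrices, and
\[
\caP_i u=\partial_t u-\nabla\cdot(A_i\nabla u)+q_i\cdot\nabla u,\qquad i\in[N]=\{1,\dots,N\}.
\]
The initial condition is
\begin{equation}\label{IC}\tag{IC}
\veu(0,\cdot)=\veu_\ini,\qquad \veu_\ini\text{ bounded, continuous and nonnegative.}
\end{equation}
All coefficients are functions of $(t,x)$, with period $T$ in $t$ and period $L_\alpha$ in $x_\alpha$. We work under the hypotheses of \cite{G}.
\begin{enumerate}[label=$(\mathsf{A}_{\arabic*})$]
\item\label{A1} There is $\theta>0$ such that $y\cdot A_i y\geq\theta|y|^2$ for all $y\in\R^n$ and $i\in[N]$.
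\item\label{A2} The matrix $\veL$ is \textit{essentially nonnegative}: $l_{i,j}\geq0$ for $i\neq j$.
\item\label{A3} The matrix $(\max_{t,x}l_{i,j})$ is \textit{irreducible}. Equivalently, one can go from any index to any other by steps $j\to m$ with $j\neq m$ and $l_{j,m}\not\equiv0$.
\item\label{A4} The number $\underline c=\min_{i,j,t,x}c_{i,j}$ is positive.
\item\label{A5} For some $\delta\in(0,1)$, $\veL$, $\veC$ and the $q_i$ are of class $\caC^{\delta/2,\delta}$, and the $A_i$ are symmetric and of class $\caC^{\delta/2,1+\delta}$.
\end{enumerate}

The question is how fast a compactly supported initial condition invades the space. It has been answered, among others, in the following settings:
\begin{itemize}
\item $N=1$, by large deviations \cite{GF}, monotone recursions \cite{W}, oscillating sub-solutions \cite{BHN} or comparison with pulsating fronts \cite{R};
\item $N\geq2$ and constant coefficients \cite{BES,G18};
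\item $N=2$, $n=1$ and space periodic coefficients \cite{GrM};
\item the general setting \ref{A1}--\ref{A5}, by Girardin \cite{G}.
\end{itemize}
Our purpose is to give a short proof of the last result. When $N\geq2$, \eqref{KPP} has no comparison principle, but its linear part
\[
\cbQ=\diag(\caP_i)-\veL
\]
has one. We compare $\veu$ directly with sub- and super-solutions of $\cbQ$.

\subsection{Organization of the paper}
The statements and their relation to earlier work occupy the rest of this section. Section~\ref{sec:prelim} gathers consequences of the maximum principle. The theorems are proved in Sections~\ref{sec:ext}--\ref{sec:FG}. Section~\ref{sec:other}, on which they do not depend, treats the other results of \cite{G}.

\subsection{Motivations}
System \eqref{KPP} describes a population split into $N$ classes, such as phenotypes or age groups, which feed one another through $\veL$ and compete through $\veC$. The formula for the speed shows that only $\cbQ$ matters for the rate of invasion. It is therefore natural to look for a proof that requires no theory of nonlinear propagation.

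\subsection{Notations}
Inequalities between vectors are componentwise, a vector is \textit{positive} if all its entries are, and $\veo=(1,\dots,1)$. \textit{Periodic} means space-time periodic, with the periods of the coefficients. We set $[0,L]=\prod_\alpha[0,L_\alpha]$, $\upe_z(x)=\upe^{z\cdot x}$ and $\ell=\max_{i,j,t,x}|l_{i,j}|$. By \ref{A5},
\[
\caP_i=\partial_t-\tr(A_iD^2)+b_i\cdot\nabla,\qquad b_i=q_i-\nabla\cdot A_i,
\]
has bounded H\"older-continuous coefficients. As usual, a \textit{solution} of \eqref{KPP}--\eqref{IC} is nonnegative, of class $\caC^{1,2}$ for $t>0$, and continuous and bounded on every strip $[0,t_1]\times\R^n$.

\subsection{Results}
For $z\in\R^n$, let $\cbQ_z=\upe_{-z}\cbQ\upe_z$, an operator with periodic coefficients. Its periodic principal eigenvalue $\lambda_{1,z}$, given by the Krein--Rutman theorem (see \cite{GM}), is defined by the existence of a positive periodic $\veu_z\in\caC^{1,2}$ such that
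\[
\cbQ_z\veu_z=\lambda_{1,z}\veu_z .
\]
We normalize so that $\veu_z\geq\veo$. As in \cite{G}, let $\lambda_1=\max_z\lambda_{1,z}$, $\lambda_1'=\lambda_{1,0}$ and, for $e\in\Sn$,
\begin{equation}\label{eq:speeds}
c^\star_e=\min_{\mu>0}\frac{\lambda_{1,-\mu e}}{-\mu},\qquad
c^\FG_e=\min_{\substack{e'\in\Sn\\ e\cdot e'>0}}\frac{c^\star_{e'}}{e\cdot e'} .
\end{equation}
We check in Section~\ref{sec:FG} that these minima exist and are positive when $\lambda_1<0$. The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.6]{G}}]\label{thm:FG}
Assume $\lambda_1<0$. Let $\veu$ solve \eqref{KPP}--\eqref{IC} with $\veu_\ini$ nonzero and compactly supported.

Then, for all $e\in\Sn$ and $R>0$,
\begin{align}
\liminf_{t\to+\infty}\min_{i\in[N]}\inf_{|x|\leq R}u_i(t,x+cte)&>0\quad\text{if }0\leq c<c^\FG_e,\label{eq:lower}\\
\lim_{t\to+\infty}\max_{i\in[N]}\sup_{|x|\leq R}u_i(t,x+cte)&=0\quad\text{if }c>c^\FG_e.\label{eq:upper}
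\end{align}
\end{thm}

We deduce it from a criterion for extinction or persistence in a moving frame, which holds whatever the sign of $\lambda_1$.

\begin{thm}\label{thm:frame}
Let $v\in\R^n$ and let $\veu$ solve \eqref{KPP}--\eqref{IC}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\lambda_{1,z}>z\cdot v$ and $\veu_\ini\leq C\upe_z\veo$ for some $z\in\R^n$ and $C>0$, then $\veu(t,x+tv)\to\vez$ as $t\to+\infty$, locally uniformly in $x$.
\item If $\veu_\ini$ is nonzero and
\begin{equation}\label{H}
\lambda_{1,z}<z\cdot v\quad\text{for all }z\in\R^n,
\end{equation}
then $\displaystyle\liminf_{t\to+\infty}\min_{i\in[N]}\inf_{|x|\leq R}u_i(t,x+tv)>0$ for all $R>0$.
\end{enumerate}
\end{thm}

For $v=0$, (ii) is the hair-trigger effect \cite[Theorem 1.4]{G}. Our preliminaries also give short proofs of \cite[Theorems 1.1--1.3]{G}, which we record as a complement.

\begin{prop}\label{prop:other}
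Let $\veu$ solve \eqref{KPP}--\eqref{IC}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\lambda_1'\geq0$, then $\veu\leq\veu_0/(\underline c\,t)$ for all $t>0$.
\item If $\lambda_1'<0$, then \eqref{KPP} has a positive periodic entire solution.
\item Assume that $\lambda_{1,z}<0$, that $\zeta\mapsto\lambda_{1,\zeta z}$ is strictly increasing near $1$, and that $\veu_\ini\geq C^{-1}\upe_z\veo$ in $\{z\cdot x\leq B\}$ for some $C>0$ and $B\in\R$. Then the conclusion of Theorem~\textup{\ref{thm:frame}(ii)} holds with $v=0$.
\end{enumerate}
\end{prop}

\subsection{Comments}
The difficult half of Theorem~\ref{thm:FG} is \eqref{eq:lower}. In \cite{G}, a Harnack inequality for systems and two-sided Gaussian bounds give an estimate $u_j\leq\kappa u_i^p$, in the spirit of \cite{BHRy}. This places $\veu$ above a solution of a cooperative semilinear system. A periodic state of that system is then built by bifurcation and shown to be attractive, so that the theory of Du, Li and Shen \cite{DLS} applies. Finally, the planar speeds are identified by adapting the construction of \cite{BHN}, which involves rational directions, eigenvalues in cylinders and complex exponents. Recent works on related models also rely on auxiliary cooperative systems \cite{VX}, Dirichlet eigenfunctions in moving frames \cite{Wo} or analytic perturbation of eigenfunctions \cite{Hu}.

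Here these steps are replaced by two observations. The first is that a qualitative comparison between the components is enough: where one is small, all are (Lemma~\ref{lem:small}). The idea of comparing the components pointwise comes from \cite{G}. Obtaining such a comparison from compactness and the strong maximum principle is the method of Ducrot and Jin for prey--predator systems \cite{DJ,J}.

The second is the main one. Condition \eqref{H} says that $\upe^{z\cdot(x-tv)}\veu_z$ is a strict sub-solution for \textit{every} $z$. We may therefore let $z$ vary slowly with $x-tv$, and even let it become infinite on a large sphere, which produces a compact support (Proposition~\ref{prop:sub}). Multiplying a slowly varying exponential by a periodic corrector is the classical WKB ansatz. It underlies Evans's perturbed test functions \cite{E} and the Hamilton--Jacobi approach to fronts \cite{BES,MS,BN}, where it is used locally, inside a singular limit. Explicit radial sub-solutions with compact support appear in \cite{BHRo,BHN}, under pointwise conditions on the coefficients. What we add is the gluing of finitely many correctors into one global sub-solution, valid up to the exact speed. We have not found this construction in the literature, even for $N=1$. It needs no regularity or concavity in $z$, no rationality of $v$ and no passage to the limit.

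Apart from the existence of $(\lambda_{1,z},\veu_z)$, which the statements presuppose, the proofs of Theorems~\ref{thm:FG} and \ref{thm:frame} quote only the textbook facts \ref{S1} and \ref{S2} below.

The remaining result of \cite{G}, Theorem~1.5, is Theorem~\ref{thm:frame}(i) with $v=0$, except that it is stated for $\lambda_{1,z}\geq0$. The case of equality has to be excluded in general. Indeed, for $\partial_tu-\partial_{xx}u+\partial_xu=u/8-u^2$ we have $\lambda_{1,z}=z(1-z)-1/8$ and $\lambda_1=1/8$. The classical KPP front of speed $1>2\sqrt{1/8}$ gives a positive stationary solution, which is bounded by $C\upe_z$ for the smaller root $z$ of $\lambda_{1,z}=0$.

\section{Preliminaries}\label{sec:prelim}

We use the following standard facts.
\begin{enumerate}[label=$(\mathsf{S}_{\arabic*})$]
\item\label{S1} \textit{Scalar strong maximum principle} \cite[Chapter 3]{PW}. Let $w\geq0$ be of class $\caC^{1,2}$ and satisfy $\caP_iw+\beta w\geq0$ in $(0,+\infty)\times\R^n$ for a constant $\beta\geq0$. If $w(s,\cdot)$ has a zero, then $w=0$ in $(0,s]\times\R^n$.
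\item\label{S2} \textit{Interior parabolic estimates} \cite{L}. A uniformly bounded sequence of classical solutions of \eqref{KPP} has a subsequence that converges, locally uniformly in $(0,+\infty)\times\R^n$, to a classical solution.
\end{enumerate}
By \ref{A2}, \ref{S1} applies to each component of a bounded nonnegative solution of \eqref{KPP}.

\subsection{Weak maximum principle and global boundedness}
The next lemma is classical. Note that the inequality for $w_i$ is required only where $w_i>0$.

\begin{lem}\label{lem:mp}
Let $\veM(t,x)$ be a bounded, essentially nonnegative matrix. Let $\vew$ be of class $\caC^{1,2}$ for $t>t_0$, and continuous and bounded from above on every strip $[t_0,t_1]\times\R^n$. Assume that $\vew(t_0,\cdot)\leq\vez$ and that, for each $i$,
\[
\caP_iw_i\leq(\veM\vew)_i\quad\text{wherever }w_i>0.
\]
Then $\vew\leq\vez$ for all $t\geq t_0$.
\end{lem}

\begin{proof}
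Let $h=\upe^{kt}(1+|x|^2)$, with $k$ so large that $\caP_ih>(\veM\veo)_ih$ for all $i$, and let $\varepsilon>0$. In each strip, the set $\{\max_iw_i\geq\varepsilon h\}$ is compact and does not meet $\{t=t_0\}$. If it is nonempty, choose a point of it with least time $s$. Then $\vew\leq\varepsilon h\veo$ up to time $s$, and $w_i=\varepsilon h>0$ at that point for some $i$. There,
\[
\caP_iw_i\geq\varepsilon\caP_ih>\varepsilon h(\veM\veo)_i\geq(\veM\vew)_i,
\]
a contradiction. Hence $\vew\leq\varepsilon h\veo$ for every $\varepsilon>0$.
\end{proof}

A solution of \eqref{KPP}--\eqref{IC} satisfies $\caP_iu_i\leq(\ell-\underline c\,u_i)\sum_ju_j$. Applying the lemma with $\veM=\vez$ to $\veu-K\veo$, we obtain, as in \cite{G},
\begin{equation}\label{eq:bound}
\veu\leq K\veo\quad\text{for any }K\geq\ell/\underline c\text{ such that }\veu_\ini\leq K\veo .
\end{equation}
In all later applications $\veM=\veL$, so that the condition to check is $(\cbQ\vew)_i\leq0$ wherever $w_i>0$.

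\subsection{Comparison between the components}

\begin{lem}\label{lem:small}
Let $\veu$ solve \eqref{KPP}--\eqref{IC}. For every $\varepsilon>0$ there is $\eta>0$ such that, for all $t\geq NT$, $x\in\R^n$ and $i\in[N]$,
\[
u_i(t,x)\leq\eta\quad\Longrightarrow\quad\veu(t,x)\leq\varepsilon\veo .
\]
Moreover, if $\veu_\ini$ is nonzero, then $\veu$ is positive for $t\geq NT$.
\end{lem}

\begin{proof}
If the first claim fails, there are $\varepsilon>0$, an index $i$ and points $(t_k,x_k)$ with $t_k\geq NT$, $u_i(t_k,x_k)\to0$ and $\max_ju_j(t_k,x_k)>\varepsilon$. Write $(t_k,x_k)=(s_k,y_k)+p_k$, where $(s_k,y_k)\in[NT,(N+1)T]\times[0,L]$ and $p_k$ is a period of the coefficients with nonnegative time coordinate. The functions $\veu(\cdot+p_k)$ solve \eqref{KPP}. By \eqref{eq:bound} and \ref{S2}, along a subsequence they converge to a bounded solution $\veU\geq\vez$, and $(s_k,y_k)\to(s,y)$. Thus
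\[
s\geq NT,\qquad U_i(s,y)=0,\qquad\veU(s,y)\neq\vez .
\]

Say that $j$ is \textit{absent until $\tau$} if $U_j=0$ in $(0,\tau]\times\R^n$. By \ref{S1}, $i$ is absent until $NT$. Suppose that $j$ is absent until $\tau>T$, and let $m\neq j$ with $l_{j,m}\not\equiv0$. The $j$-th equation and \ref{A2} give $l_{j,m}U_m=0$ in $(0,\tau]\times\R^n$. By periodicity, $l_{j,m}>0$ at some point of $(\tau-T,\tau]\times\R^n$. Then $U_m$ vanishes there, and by \ref{S1}, $m$ is absent until $\tau-T$.

By \ref{A3}, every index is reached from $i$ in at most $N-1$ such steps, so $\veU(T,\cdot)=\vez$. Since $\cbQ\veU\leq\vez$, Lemma~\ref{lem:mp} gives $\veU=\vez$ for $t\geq T$. This contradicts $\veU(s,y)\neq\vez$.

If $\veu_\ini$ is nonzero, then by \ref{S1} some component of $\veu$ is positive for all $t>0$. By the first claim, at a point with $t\geq NT$ one component can vanish only if all do. Hence none does.
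\end{proof}

\subsection{Comparison with linear sub-solutions}

\begin{prop}\label{prop:comp}
Let $\veu$ solve \eqref{KPP}--\eqref{IC}. Let $\sub\in\caC^{1,2}(\R\times\R^n,\R^N)$ be bounded from above and satisfy, for some $\gamma,\kappa_0>0$,
\[
\cbQ\sub\leq-\gamma\sub,\qquad\kappa_0\sub(NT,\cdot)\leq\veu(NT,\cdot).
\]
Then there is $\kappa>0$ such that $\veu\geq\kappa\sub$ for all $t\geq NT$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:small}, there is $\eta>0$ such that $(\veC\veu)_i\leq\gamma$ wherever $t\geq NT$ and $u_i\leq\eta$. Choose $\kappa\in(0,\kappa_0]$ with $\kappa\sub\leq\eta\veo$ and set $\vew=\kappa\sub-\veu$. Since $\veu\geq\vez$, we have $\vew(NT,\cdot)\leq\vez$. Wherever $t>NT$ and $w_i>0$, we have $u_i<\eta$, and therefore
\[
(\cbQ\vew)_i\leq-\gamma\kappa\underline u_i+(\veC\veu)_iu_i\leq-\gamma w_i<0 .
\]
Lemma~\ref{lem:mp} gives $\vew\leq\vez$.
\end{proof}

\section{Proofs}

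We begin with extinction, continue with persistence, and then combine the two into the spreading result.

\subsection{Extinction in a moving frame (Theorem \ref{thm:frame}(i))}\label{sec:ext}

\begin{proof}
We use the usual exponential super-solution $\overline\veu=C\upe^{z\cdot x-\lambda_{1,z}t}\veu_z$. It satisfies $\cbQ\overline\veu=\vez\geq\cbQ\veu$ and $\overline\veu(0,\cdot)\geq\veu_\ini$. Lemma~\ref{lem:mp}, applied to $\veu-\overline\veu$, gives
\[
\veu(t,x+tv)\leq C\upe^{z\cdot x}\,\upe^{-(\lambda_{1,z}-z\cdot v)t}\,\veu_z(t,x+tv).
\]
The right-hand side tends to $\vez$ locally uniformly in $x$.
\end{proof}

\subsection{A compactly supported traveling sub-solution}\label{sec:sub}
Fix $v$ satisfying \eqref{H} and let $\cbR_z=\cbQ_z-z\cdot v$. Explicitly,
\begin{equation}\label{eq:R}
(\cbR_z\vphi)_i=(\cbQ\vphi)_i-2A_iz\cdot\nabla\phi_i-\bigl(z\cdot A_iz+(v-b_i)\cdot z\bigr)\phi_i .
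\end{equation}
We first show that finitely many periodic functions provide strict sub-solutions for all the operators $\cbR_z$.

\begin{lem}\label{lem:cover}
There are $\gamma>0$, an open cover $V_0,V_1,\dots,V_m$ of $\R^n$ with $V_1,\dots,V_m$ bounded, and periodic $\caC^{1,2}$ functions $\vphi_0=\veo$ and $\vphi_1,\dots,\vphi_m\geq\veo$, such that
\begin{equation}\label{eq:cover}
\cbR_z\vphi_k\leq-2\gamma(1+|z|^2)\vphi_k\quad\text{in }\R\times\R^n,\quad\text{for all }z\in V_k .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:R} and \ref{A1}, $(\cbR_z\veo)_i\leq-\theta|z|^2+C(1+|z|)$ for some constant $C$. Hence \eqref{eq:cover} holds for $k=0$, with $V_0=\{|z|>\rho\}$, $\rho$ large, and any $\gamma\leq\theta/4$.

Let $|z_0|\leq\rho$. By \eqref{H}, $\cbR_{z_0}\veu_{z_0}=-d\,\veu_{z_0}$ with $d=z_0\cdot v-\lambda_{1,z_0}>0$. By \eqref{eq:R}, $\cbR_z\veu_{z_0}\to\cbR_{z_0}\veu_{z_0}$ uniformly as $z\to z_0$. Since $\veu_{z_0}\geq\veo$, it follows that $\cbR_z\veu_{z_0}\leq-\frac d2\veu_{z_0}$ for all $z$ in an open ball centered at $z_0$. Finitely many such balls $V_1,\dots,V_m$ cover $\{|z|\leq\rho\}$. Take for $\vphi_k$ the corresponding eigenfunctions, and take $\gamma$ small enough.
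\end{proof}

\begin{prop}\label{prop:sub}
For every sufficiently large $r$, there is a bounded function $\sub\in\caC^{1,2}(\R\times\R^n,\R^N)$ such that $\cbQ\sub\leq-\gamma\sub$ in $\R\times\R^n$ and
\[
\sub=\vez\ \text{ if }|x-tv|\geq r,\qquad
\sub\geq\Bigl(1-\frac{|x-tv|^2}{r^2}\Bigr)^r\veo\ \text{ if }|x-tv|<r .
\]
\end{prop}

\begin{proof}
Let $\chi_0,\dots,\chi_m\geq0$ be a smooth partition of unity on $\R^n$ subordinate to $V_0,\dots,V_m$. Let $\sigma(\xi)=\ln(1-|\xi|^2)$ for $|\xi|<1$. For $r\geq3$ and $|x-tv|<r$, define the following functions of $(t,x)$:
\[
\xi=\frac{x-tv}{r},\qquad S=r\sigma(\xi),\qquad z=\nabla S=(\nabla\sigma)(\xi)=\frac{-2\xi}{1-|\xi|^2},\qquad a_k=\chi_k(z).
\]
The sub-solution is
\[
\sub=\upe^S\vpsi=(1-|\xi|^2)^r\,\vpsi,\qquad\text{where }\vpsi=\sum_{k=0}^ma_k\vphi_k\geq\veo .
\]
As $|\xi|\to1$, $|z|\to+\infty$. Thus, near $|\xi|=1$, we have $a_0=1$, $a_1=\dots=a_m=0$ and $\sub=(1-|\xi|^2)^r\veo$. Since $r\geq3$, the extension of $\sub$ by $\vez$ is of class $\caC^{1,2}$, and $\cbQ\sub=\sub=\vez$ where $|\xi|\geq1$. It remains to check the differential inequality where $|\xi|<1$.

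Since $\nabla S=z$ and $\partial_tS=-z\cdot v$, the product rule gives
\begin{equation}\label{eq:identity}
\begin{split}
\upe^{-S}(\cbQ\sub)_i={}&\sum_ka_k(\cbR_z\vphi_k)_i-\tr(A_iD^2S)\,\psi_i\\
&+\sum_k\Bigl[(\caP_ia_k-2A_iz\cdot\nabla a_k)\phi_{k,i}-2A_i\nabla a_k\cdot\nabla\phi_{k,i}\Bigr],
\end{split}
\end{equation}
where $\cbR_z\vphi_k$ stands for the expression \eqref{eq:R} evaluated at $z=z(t,x)$. We estimate the three terms in turn. Constants denoted $C$ do not depend on $r$, $t$ or $x$.

If $a_k\neq0$, then $z\in V_k$. By \eqref{eq:cover}, the first term is at most $-2\gamma(1+|z|^2)\psi_i$.

Next,
\[
D^2S=-\frac1r\Bigl(\frac{2}{1-|\xi|^2}\,I+z\otimes z\Bigr),\qquad\frac2{1-|\xi|^2}=2+|\xi||z|\leq2+|z|,
\]
so the second term is at most $C(1+|z|^2)/r$.

Finally, $a_k=\chi_k((\nabla\sigma)(\xi))$ is a smooth function of $\xi$ that does not depend on $r$ and is constant near the unit sphere. Its derivatives with respect to $\xi$ are therefore bounded, whence $|\partial_ta_k|+|\nabla a_k|+|D^2a_k|\leq C/r$. The third term is thus at most $C(1+|z|)/r$.

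Adding up and using $\psi_i\geq1$, we find that, for $r\geq\max(3,C/\gamma)$,
\[
\upe^{-S}(\cbQ\sub)_i\leq\Bigl(-2\gamma+\frac Cr\Bigr)(1+|z|^2)\psi_i\leq-\gamma\psi_i .\qedhere
\]
\end{proof}

\subsection{Persistence in a moving frame (Theorem \ref{thm:frame}(ii))}

\begin{proof}
Given $R>0$, take $\sub$ from Proposition~\ref{prop:sub} with $r\geq2R$. The function $\sub(NT,\cdot)$ has compact support, and $\veu(NT,\cdot)$ is continuous and, by Lemma~\ref{lem:small}, positive. Hence Proposition~\ref{prop:comp} applies, and gives $\kappa>0$ such that
\[
\veu(t,x+tv)\geq\kappa\,\sub(t,x+tv)\geq\kappa\,(3/4)^r\,\veo\quad\text{for all }t\geq NT,\ |x|\leq R.\qedhere
\]
\end{proof}

\subsection{The Freidlin--G\"artner formula (Theorem \ref{thm:FG})}\label{sec:FG}

\begin{proof}
For the moment, read the minima in \eqref{eq:speeds} as infima. Setting $z=-\mu e'$, we get
\begin{equation}\label{eq:quotient}
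c^\FG_e=\inf_{z\cdot e<0}\frac{\lambda_{1,z}}{z\cdot e}.
\end{equation}

If $c>c^\FG_e$, then $\lambda_{1,z}>c\,z\cdot e$ for some $z$. Since $\veu_\ini$ has compact support, Theorem~\ref{thm:frame}(i) applies with $v=ce$ and gives \eqref{eq:upper}.

If $0\leq c<c^\FG_e$, then $\lambda_{1,z}<c\,z\cdot e$ for every $z$. This follows from \eqref{eq:quotient} when $z\cdot e<0$, and from $\lambda_{1,z}\leq\lambda_1<0$ when $z\cdot e\geq0$. Theorem~\ref{thm:frame}(ii) gives \eqref{eq:lower}.

It remains to see that the infima are attained and positive. For any positive periodic $\vphi\in\caC^{1,2}$, we have the classical bounds
\[
\min_{i,t,x}\frac{(\cbQ_z\vphi)_i}{\phi_i}\leq\lambda_{1,z}\leq\max_{i,t,x}\frac{(\cbQ_z\vphi)_i}{\phi_i}.
\]
Indeed, for each choice of sign there is $s>0$ such that $\vew=\pm(\vphi-s\veu_z)$ is nonnegative and some $w_i$ has a zero. At that zero, $0\geq(\cbQ_z\vew)_i=\pm((\cbQ_z\vphi)_i-\lambda_{1,z}\phi_i)$.

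Taking $\vphi=\veu_{z_0}$ shows that $z\mapsto\lambda_{1,z}$ is continuous at $z_0$. Taking the functions $\vphi_k$ of Lemma~\ref{lem:cover}, with $v=0$, shows that $\lambda_{1,z}\leq-2\gamma(1+|z|^2)$. The quotient in \eqref{eq:quotient} is therefore continuous and positive, and tends to $+\infty$ as $|z|\to+\infty$ or $z\cdot e\to0$. So it has a positive minimum on the half-space $\{z\cdot e<0\}$, and also on the ray $\{-\mu e:\mu>0\}$, where the minimum is $c^\star_e$.
\end{proof}

\subsection{Complements (Proposition \ref{prop:other})}\label{sec:other}

\begin{proof}[Proof of \textup{(a)}]
Let $\overline\veu=\veu_0/(\underline c(t+s))$, with $s>0$ so small that $\overline\veu(0,\cdot)\geq\veu_\ini$. Since $\lambda_1'\geq0$ and $\veu_0\geq\veo$, we have $(\cbQ\overline\veu)_i\geq-\underline c\,\overline u_i^2$, whereas $(\cbQ\veu)_i\leq-\underline c\,u_i^2$. Lemma~\ref{lem:mp}, applied to $\veu-\overline\veu$, gives $\veu\leq\overline\veu$.
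\end{proof}

\begin{proof}[Proof of \textup{(b)}]
A fixed point is \textit{ejective} if it has a neighborhood that every other orbit starting there leaves at some time. By Browder's theorem \cite{B}, a continuous self-map of an infinite-dimensional compact convex subset of a Banach space has a non-ejective fixed point.

Fix $K>\ell/\underline c$. Let $X$ be the set of space periodic $\Lambda$-Lipschitz functions $\R^n\to[0,K]^N$, with the uniform norm. For $\Lambda$ large, \eqref{eq:bound} and interior estimates show that the continuous map $\veu_\ini\mapsto\veu(T,\cdot)$ sends $X$ into itself.

Let $\gamma=-\lambda_1'/2$. Suppose that the orbit of a nonzero $\veu_\ini\in X$ stays below $\varepsilon\veo$. By Lemma~\ref{lem:mp}, $\veu\leq\varepsilon\upe^{N\ell T}\veo$ at all times, so $\cbQ\veu\geq-\gamma\veu$ if $\varepsilon$ is small, independently of $\veu_\ini$. Then $\vew=\kappa\upe^{\gamma t}\veu_0-\veu$ satisfies $\cbQ\vew\leq-\gamma\vew$. For small $\kappa>0$ we also have $\vew(NT,\cdot)\leq\vez$, because $\veu(NT,\cdot)$ is positive and space periodic. Lemma~\ref{lem:mp} now shows that $\veu$ is unbounded, a contradiction.

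Hence $\vez$ is ejective, and there is a nonzero fixed point. The corresponding solution is periodic, and it is positive by Lemma~\ref{lem:small}.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Note that $z\neq0$. Choose $\zeta>1$ with $\lambda_{1,\zeta z}\geq\lambda_{1,z}$. As in \cite{N,G}, let $\sub=\upe_z\veu_z-D\upe_{\zeta z}\veu_{\zeta z}$, with $D>0$ so large that $\sub\leq\vez$ in $\{z\cdot x\geq B\}$. Then $\sub$ is bounded from above, $\cbQ\sub\leq\lambda_{1,z}\sub$, and $\kappa_1\sub(0,\cdot)\leq\veu_\ini$ for some $\kappa_1>0$.

Let $\beta\geq0$ be an upper bound for all the $(\veC\veu)_i$. The function $\vew=\kappa_1\upe^{-\beta t}\sub-\veu$ satisfies $(\cbQ\vew)_i\leq-\beta w_i$ wherever $w_i>0$, so $\vew(NT,\cdot)\leq\vez$ by Lemma~\ref{lem:mp}. Proposition~\ref{prop:comp} then gives $\veu\geq\kappa\sub$ for $t\geq NT$. In particular, $\inf_{t\geq NT}\min_iu_i(t,x_0)>0$ if $z\cdot x_0$ is sufficiently negative.

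Suppose that $u_i(t_k,x_k)\to0$ with $t_k\to+\infty$ and $(x_k)$ bounded. By \ref{S2}, suitable translates of $\veu$ by multiples of $T$ converge to a solution $\veU$ such that, for some $s>0$, $U_i(s,\cdot)$ has a zero and $U_i(s,x_0)>0$. This contradicts \ref{S1}.
\end{proof}

\end{document}
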